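# Distributional convergence for the height of a random suffix search tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binary search trees, like QuickSort, are usually analyzed for independent keys. Here the keys are the first $n$ suffixes of one text from a memoryless source, so each key determines all later ones. We prove that the height has mean $\alpha\ln n-\beta\ln\ln n+O(1)$ and bounded variance, with the same constants $\alpha=4.311\ldots$ and $\beta=1.953\ldots$ as for independent keys. The time at which height $k$ is first reached has a limiting distribution after scaling. We also show that the number of key comparisons, centered and divided by $n$, converges almost surely and in $L^2$ to a nondegenerate limit.

*AMS subject classifications.* Primary 60F05; secondary 68P05, 68W40.

*Key words.* Suffix search tree, QuickSort, height, limit distribution, probabilistic source, Poissonization.

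## 1. Introduction, related literature and summary

### 1.1. Introduction

Let $X_1X_2\cdots$ be a text of independent and identically distributed (i.i.d.) symbols from a finite ordered alphabet. Take the suffix $X_iX_{i+1}\cdots$ as the $i$th key, and insert the first $n$ keys, in order, into a binary search tree. The result is the *suffix search tree*, an on-line index for the text [6, 11]. It is also the recursion tree of QuickSort on these suffixes when the earliest suffix of each sublist is the pivot.

Let $H_n$ be the height, counted in nodes, and let $K_n$ be the number of key comparisons used to build the tree. All the trees are built from the same text, so $H_n$ is nondecreasing. Put $\tau_k:=\min\{n:H_n\ge k\}$. The problem is to decide whether these strongly dependent keys produce a tree as well balanced as the classical one.

*Key idea (replicas).* We start from an observation of Fill [8]. When i.i.d. keys arrive in a Poisson stream, those with a given prefix run a slowed-down replica of the whole process, and distinct prefixes of equal length give independent replicas. Fill applies a known limit theorem to each replica and sums error bounds over levels.

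For suffixes the observation is false, since the keys with prefix $aw$ are shifts of some of the keys with prefix $w$. It survives approximately on sparse families of long prefixes that rarely overlap. We prove that the prefixes able to influence the height form such a family.

### 1.2. Related literature (independent keys and suffixes)

Let $\alpha>2$ solve $\alpha\ln(2e/\alpha)=1$, and put
$$\beta:=\frac{3\alpha}{2(\alpha-1)},\qquad h(t):=\alpha\ln t-\beta\ln\ln t,\qquad \mu_k:=\frac{k+\beta\ln k}{\alpha}.$$
For independent keys, Pittel [15] and Devroye [5] showed that the height is asymptotic to $\alpha\ln n$. Reed [16] proved that its mean is $h(n)+O(1)$, and he and Drmota [7] proved that its variance is bounded. Finer distributional results follow from Aïdékon's theorem on branching random walks [1]; see Corre [3]. The limit law for key comparisons is due to Régnier [17] and Rösler [18].

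Dependence among the symbols within a key is allowed in [8] and, for tries, in [14]. First-order height asymptotics for permuton samples appear in [4]. None of these models has overlapping keys. For digital trees, the comparison of suffixes with independent strings was developed by Jacquet and Szpankowski [13].

The closest work is that of Devroye and Neininger [6]. For equiprobable symbols they proved that the depth of the $n$th suffix has mean $2\ln n+O((\ln\ln n)^2)$ and obeys a weak law of large numbers. Splitting the suffixes into $O(\log n)$ nearly independent subsequences, as in their paper, bounds the height by $O(\log^2 n)$. We know of no earlier proof that the height is $O(\log n)$, and of no limit law for $K_n$.

### 1.3. Summary

For every nondegenerate memoryless source we prove that $H_n-h(n)$ is bounded in every $L^p$ and that $\ln\tau_k-\mu_k$ converges in distribution (Theorem 3.1). We also prove a limit theorem for $K_n$, and replace the error term of [6] by a constant plus a polynomially small remainder (Theorem 4.1).

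The proof stops the text after $m$ keys and continues with Poisson keys, so that the subtrees become exact independent replicas. In the manner of Lindeberg, we then replace $m$ by $2m$ and sum the errors over dyadic levels. Other borrowed devices are Chen–Stein approximation [2], the generating polynomial of the depths [12], and a Hellinger-affinity estimate. The special role of periodic points is familiar from the theory of hitting times [10].

*Outline of the paper.* Section 2 describes the keys, the results needed for independent keys, and our tools. Section 3 treats the height and Section 4 treats key comparisons.

## 2. Background and preliminaries

### 2.1. The source and the keys

Let $\Sigma=\{0,\dots,r-1\}$ with $r\ge2$, and let symbol $a$ have probability $p_a>0$. Write $\rho:=\max_a p_a<1$ and $\rho_0:=\min_a p_a$. Positive constants $c,C$ may depend on the source and on parameters declared fixed. Lebesgue measure is written $|\cdot|$.

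Divide $[0,1)$ into consecutive half-open intervals $I_a$ of lengths $p_a$. Let $T$ map each of them affinely and increasingly onto $[0,1)$. Take $U_1$ uniform, put $U_{i+1}:=TU_i$, and let $X_i=a$ when $U_i\in I_a$. This realizes the text. Each $U_i$ is uniform, and the $U_i$ are ordered as the suffixes are, so we use them as the keys.

The points with prefix $w\in\Sigma^d$, $d\ge1$, form an interval $I_w$ of length $p_w=p_{w_1}\cdots p_{w_d}$. Let $\phi_w$ be the affine inverse of $T^d$ on $I_w$, and let $f_w\in[0,1]$ be its fixed point. For $x\in I_w$,
$$x-f_w=p_w(T^dx-f_w),\qquad T^dx-x=(1-p_w)(T^dx-f_w).\tag{2.1}$$
Since $U_{i+d}$ is independent of $X_i\cdots X_{i+d-1}$, this gives
$$\mathbf P(|U_{i+d}-U_i|\le\varepsilon)\le 2\varepsilon/(1-\rho).\tag{2.2}$$
The intervals $I_w$, $w\in\Sigma^d$, that meet an interval $J$ have total length at most $|J|+2\rho^d$. Hence, for Borel sets $A$,
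$$|J\cap T^{-d}A|\le(|J|+2\rho^d)\,|A|.\tag{2.3}$$

For any sequence of distinct keys, the first $s$ cut $[0,1)$ into half-open *gaps*. A key is an *ancestor* of a point $x$ if no earlier key lies between it and $x$. A point equal to a key is regarded as lying just to its right.

The ancestors of $x$ are the nodes on its search path. Their number at time $s$, the *depth* $D_s(x)$, is constant on each gap, and its maximum is the height. We use three immediate facts without comment.

- An ancestor remains an ancestor when other keys are deleted.
- If $x$ lies in an interval $J$, its ancestors in $J$ are determined by the keys in $J$.
- Ancestors of $x$ arriving after time $s$ lie in the gap of $x$ at time $s$.

### 2.2. Known results for the height with independent keys

*Poisson keys* are the points (arrival time, key) of a unit-intensity Poisson process on $(0,\infty)\times[0,1)$. Let $\widehat H(t)$ be the height of their tree at time $t$, and let $\widehat\tau_k$ be the time at which it reaches $k$.

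The Poisson keys falling in an interval $J$ during a time span $t$ build a replica, whose height is distributed as $\widehat H(t|J|)$. Disjoint intervals give independent replicas.

Put $\zeta:=\alpha/2$. Note that $\zeta^\alpha=e^{\alpha-1}$ and $2<\zeta<e$.

**Lemma 2.1.** *For $t\ge3$ and $y\ge0$:*

(a) $\mathbf P(\widehat H(t)\ge h(t)+y)\le C(1+y)\zeta^{-y}$;

(b) $\mathbf P(\widehat H(t)\le h(t)-y)\le Ce^{-cy}$.

*Moreover,* (c) *$\ln\widehat\tau_k-\mu_k$ converges in distribution to a finite random variable.*

*Proof.* We derive these forms from [1], using the Yule embedding of [15]. Start with one leaf and let each leaf split at rate one. The successive shapes are those of the search tree for i.i.d. keys. They are independent of the split times $S_n$, which satisfy $\mathbf P(S_n\le s)=(1-e^{-s})^n$. If $n_k$ keys are needed for height $k$, then $B_k:=S_{n_k}$ is the first birth time in generation $k$.

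Give a generation-$k$ node born at time $s$ the position $(\alpha-1)s-k\ln\zeta$. This is a nonlattice binary branching random walk whose steps are bounded below and have exponential tails. Its first generation satisfies $\mathbf E\sum e^{-V}=1$ and $\mathbf E\sum Ve^{-V}=0$. Theorem 1.1 and Corollary 3.4 of [1] therefore say that $B_k-\mu_k$ has a proper limit law and that
$$\mathbf P(B_k\le\mu_k-x)\le C(1+x)e^{-(\alpha-1)x}\qquad(k\ge1,\ x\ge0).$$

By Markov's inequality, a Poisson variable of mean $t$ is at least $n$ with probability at most $e^2(1-1/t)^n$. So $\mathbf P(\widehat H(t)\ge k)\le e^2\,\mathbf P(B_k\le\ln t)$. If $k\ge h(t)+y$, then $k\ge\ln t$ and $\mu_k-\ln t\ge y/\alpha$. This proves (a).

The variables $S_n-\ln n$ converge to a Gumbel law, whose characteristic function has no zeros. Independence and Lévy's continuity theorem show that $\ln n_k-\mu_k$ converges in law. Since $\widehat\tau_k/n_k\to1$, (c) follows.

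By (c), there is $C_0$ with $\mathbf P(\widehat H(t)\ge h(t)-C_0)\ge1/2$ for $t\ge3$. For (b) we may assume that $y$ is large and at most $h(t)$. Cut $[0,1)$ into $j=\lfloor e^{y/(2\alpha)}\rfloor\le\sqrt t$ equal intervals. Their replicas are independent and $h(t/j)\ge h(t)-y/2$, so the probability in (b) is at most $2^{-j}$. ∎

### 2.3. Probability tools

Throughout, $m$ is a large integer, and
$$L:=\ln m,\qquad \ell:=\Big\lceil\frac{20L}{\ln(1/\rho)}\Big\rceil,\qquad \Delta:=L^3,\qquad N:=\lceil \exp(L^{1/5})\rceil .$$
Let $M=m^{1+o(1)}$ be the least power of $N$ with $M\ge2m$. The *grid intervals* are the intervals $[j/M,(j+1)/M)$.

An event holds *whp* if it fails with probability $O(\exp(-cL^{1/3}))$. The constants are uniform in all time indices.

With independent uniform variables $V_i$, independent of the text, define the *working keys*
$$W_i:=\phi_{X_i\cdots X_{i+\ell-1}}(V_i).$$
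They are uniform, $|W_i-U_i|\le m^{-20}$, and $(W_j)_{j\le i-\ell}$ is independent of $(W_j)_{j\ge i}$. From now on, gaps and $D_s$ refer to the working keys unless we say otherwise.

**Lemma 2.2.** *The following event $\mathcal G$ has probability $1-O(m^{-7})$.*

(i) *The points $0,1,U_1,\dots,U_M$ are at least $m^{-10}$ apart. In particular, $W_1,\dots,W_M$ build the same tree as $U_1,\dots,U_M$.*

(ii) *For all $1\le s\le M$, every gap at time $s$ has length at most $\Delta/s$.*

(iii) $H_M\le CL^2$.

*Proof.* Part (i) follows from (2.2).

Working keys in one residue class modulo $\ell$ are i.i.d. So a given interval of length $\Delta/(2s)$ is missed by $W_1,\dots,W_s$ with probability at most $e^{-\Delta/(2\ell)}$. A union bound gives (ii).

The height is at most the sum of the heights of the $\ell$ residue classes. By Lemma 2.1(a), each of these exceeds $CL$ with probability $O(m^{-8})$. This gives (iii). ∎

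The next lemma is our substitute for the replica property. Extend the text to the left with i.i.d. symbols, and put
$$\mathcal E_s(A):=s\Big(\ell|A|^2+\sum_{d=1}^{2\ell}|A\cap T^{-d}A|\Big)+m^{-10}.$$

**Lemma 2.3 (approximate replicas).** *Let $A$ be a union of at most $2m$ intervals, and let $0\le s<s'\le2m$. Consider the list of triples*
$$(i,\ W_i,\ X_{i-\ell}\cdots X_{i-1}),\qquad s<i\le s',\quad W_i\in A.$$
*It is independent of $(W_j)_{j\le s-2\ell}$. Its law is within total variation distance $C\mathcal E_{s'}(A)$ of that of the Poisson keys in $(s,s']\times A$, with times rounded up and with independent source words of length $\ell$ attached.*

*Proof.* The independence holds because disjoint sets of symbols are used.

We apply [2, Theorem 2]. Suppose each indicator $Z_a$ in a finite family is independent of those outside a neighborhood $B_a\ni a$. The theorem puts the family within total variation distance $4(b_1+b_2)$ of independent Poisson variables with the same means, where
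$$b_1=\sum_a\sum_{b\in B_a}\mathbf EZ_a\,\mathbf EZ_b,\qquad b_2=\sum_a\sum_{b\in B_a\setminus\{a\}}\mathbf EZ_aZ_b .$$

Let $\bar A$ be the union of the intervals $I_w$, $w\in\Sigma^\ell$, that meet $A$. Use the indicators of $\{X_{i-\ell}\cdots X_{i+\ell-1}=vw\}$, where $v\in\Sigma^\ell$ and $I_w\subset\bar A$, with neighborhoods $|i-i'|<2\ell$. Then
$$b_1\le4s'\ell|\bar A|^2,\qquad b_2\le2s'\sum_{d\le2\ell}|\bar A\cap T^{-d}\bar A|.$$
Since $|\bar A\setminus A|\le4m^{-19}$, both are $O(\mathcal E_{s'}(A))$. Finally, place each point uniformly in its interval $I_w$ and restrict to $A$. ∎

Part (b) of the next lemma will show that a point and its shift are unlikely both to be very deep.

**Lemma 2.4.** *Take a binomial or Poisson number, with mean at most $\nu$ (where $\nu\ge2$), of i.i.d. atomless keys. Let $R$ be the depth of a given point.*

(a) *For fixed $z\ge1$, $\mathbf Ez^R\le C\nu^{2(z-1)}$.*

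(b) *Mark the keys independently with probability $p\le\rho$, and let $R'$ be the depth of the point in the tree of marked keys. There is $c_0>0$, depending only on $\rho$, such that*
$$\mathbf E\big[\zeta^R;\ R'\ge(\alpha-c_0)\ln\nu\big]\le C\nu^{\alpha-2-c_0}.$$

*Proof.* Condition on the numbers of keys on the two sides of the point. The sides are then independent. On each side the ancestors correspond to the record minima of an i.i.d. uniform sequence. For $n$ terms, the number of records has generating function
$$\prod_{j\le n}\Big(1+\frac{z-1}j\Big)\le C(n+1)^{z-1}.$$
This gives (a).

For (b), consider one side. Let $g_j$ and $g_j'\ge g_j$ be the minima of all terms and of the marked terms among the first $j$, with empty minima equal to 1. Let $R_j,R'_j$ be the corresponding record counts. Both $\zeta^{R_j}g_j^{\zeta-1}$ and $\zeta^{R'_j}(g'_j)^{\zeta-1}$ are martingales.

Let $a,a'\le\zeta$ be the factors by which they change at step $j+1$. An unmarked new minimum has $a'=1$. So, conditionally on the past,
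$$\mathbf E\sqrt{aa'}=1-\tfrac12\mathbf E(\sqrt a-\sqrt{a'})^2\le1-(1-\rho)\gamma g_j,\qquad \gamma:=\tfrac12\int_0^1\big(\sqrt{\zeta v^{\zeta-1}}-1\big)^2dv.$$
Put $\kappa:=1+(1-\rho)\gamma/\zeta\in(1,\sqrt\zeta)$. An extra factor $\kappa$ at each new minimum adds at most $(\kappa-1)\zeta g_j$ to this conditional mean, which therefore stays at most 1. Hence
$$\mathbf E\big[\kappa^{R_n}\zeta^{(R_n+R_n')/2}g_n^{\zeta-1}\big]\le1 .$$
The minimum $g_n$ is independent of the ranks and marks, and $\mathbf Eg_n^{\zeta-1}\ge(n+1)^{1-\zeta}$ by Jensen's inequality. Combining the two sides gives
$$\mathbf E\,\kappa^R\zeta^{(R+R')/2}\le C\nu^{\alpha-2}.$$

Let $\theta:=\ln\kappa$ and take $c_0\le\theta$. If $R\le(\alpha+\theta)\ln\nu$ and $R'\ge(\alpha-c_0)\ln\nu$, then $\zeta^R\le\nu^{-\theta}\kappa^R\zeta^{(R+R')/2}$. For larger $R$, part (a) with $2z=\alpha+\theta$ gives
$$\mathbf E[\zeta^R;\ R>2z\ln\nu]\le C\nu^{2z-2-2z\ln(z/\zeta)}.$$
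The last exponent is less than $\alpha-2$, so (b) holds for small $c_0$. ∎

## 3. Main result: Concentration and convergence in distribution for the height

**Theorem 3.1.** *For every source as in Section 2.1:*

(a) *There are $c,C>0$ such that, for all $n\ge3$ and $y\ge0$,*
$$\mathbf P\big(|H_n-\alpha\ln n+\beta\ln\ln n|\ge y\big)\le C\exp(-cy^{1/3}).$$

(b) *As $k\to\infty$, $\ln\tau_k-\mu_k$ converges in distribution to a finite random variable.*

**Remark 3.2.** (a) It follows that $\mathbf EH_n=h(n)+O(1)$ and that all central moments are bounded. The Borel–Cantelli lemma along powers of two, with monotonicity, gives $H_n/\ln n\to\alpha$ almost surely.

(b) The classical tail bound does not carry over. A text beginning with $n$ zeros has $H_n=n$. For fair bits this has probability $2^{-n}$, which violates the analogue of Lemma 2.1(a) because $\zeta>2$.

(c) We have not optimized the exponent $1/3$, and we do not treat sources with memory.

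We now define the *hybrid trees*. The hybrid of order $s$ receives $U_1,\dots,U_s$ at times $1,\dots,s$, and afterwards receives Poisson keys independent of the text. Write $H^{(s)}(t)$ for its height. Write $\widetilde H^{(s)}(t)$ for the same quantity with $W_i$ in place of $U_i$. Given the first $s$ keys, for $t>s$,
$$H^{(s)}(t)=\max_G\big[D(G)+\widehat H_G((t-s)|G|)\big].\tag{3.1}$$
Here $G$ runs over the gaps of $U_1,\dots,U_s$, $D(G)$ is the depth of $G$, and the $\widehat H_G$ are independent replicas. The same formula holds for $\widetilde H^{(s)}$.

We need three estimates, whose proofs follow that of the theorem.

**Lemma 3.3.** *There is an event $\mathcal G'\subset\mathcal G$, holding whp, such that for fixed $z\ge1$,*
$$\mathbf E\Big[\max_{x\in Q}z^{D_{s'}(x)-D_s(x)};\ \mathcal G'\Big]\le(s'/s)^{2(z-1)}m^{o(1)},$$
*uniformly over grid intervals $Q$ and $1\le s\le s'\le2m$.*

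Fix $z\ge1$, $\delta>0$ and $0<\eta<1$. By Lemma 3.3 and Markov's inequality, for given $1\le s\le s'\le2m$ we have whp
$$\sum_Q\max_Qz^{D_s}\le Ms^{2(z-1)}m^\delta,\tag{3.2}$$
$$H_{2m}\le(\alpha+\delta)L,\tag{3.3}$$
$$\max_x\,[D_{s'}(x)-D_s(x)]\le\frac{4L}{\ln(1/\eta)}\qquad\text{if }s'\le4m^\eta s.\tag{3.4}$$
For (3.3) take $z=\zeta$, and for (3.4) take $z=1/\eta$.

**Lemma 3.4.** *For each sufficiently small fixed $\varepsilon>0$, the set $A:=\{x:D_m(x)\ge(\alpha-\varepsilon)L\}$ satisfies $\mathcal E_{2m}(A)\le m^{-\varepsilon/2}$ whp.*

**Lemma 3.5.** *Fix $\delta>0$. For each $n\ge m$, whp $\widetilde H^{(m)}(n)\ge h(n)-\delta L$.*

These give the comparison of one level with the next.

**Lemma 3.6.** *For each integer $n>m$ there is a coupling under which $\widetilde H^{(m)}(n)=\widetilde H^{(2m)}(n)$ whp.*

*Proof.* Fix $\varepsilon<1$ as in Lemma 3.4, and let
$$A':=\{x:D_{m-\ell}(x)\ge(\alpha-\varepsilon)L\}\subset A.$$
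This is a union of gaps, and whp $\mathcal E_{2m}(A')\le m^{-\varepsilon/2}$. In particular, whp $|A'|\le m^{-1/2}$.

Let the two hybrids share $W_1,\dots,W_m$ and the Poisson keys after time $2m$. Each key arriving in $(m,m+2\ell]$ is uniform and independent of $A'$, so whp none falls in $A'$. Given $W_1,\dots,W_m$, use Lemma 2.3 to couple the keys in $(m+2\ell,2m]\times A'$. Then whp the two depth functions agree on $A'$ at time $n$.

By Lemma 3.5, it remains to find a fixed $\delta>0$ such that, in either hybrid, whp all depths outside $A'$ are less than $h(n)-\delta L$.

Put $2z:=\alpha-\varepsilon/2$ and take $\delta<\varepsilon/4$. By (3.4), whp $D_{2m}\le2zL$ outside $A'$. Condition on working keys for which this bound, Lemma 2.2(ii), and (3.2) with $s=2m$ all hold. For a grid interval $Q\not\subset A'$, let $D_Q:=\max_{Q\setminus A'}D_{2m}$.

All Poisson ancestors of points of $Q$ lie in an interval of length $3\Delta/m$. So the greatest depth on $Q\setminus A'$ is stochastically at most $D_Q+\widehat H(n')$, where $n':=3n\Delta/m$. Since $\ln n/\ln n'\le1+L$, we have, uniformly in $n$,
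$$h(n')\le h(n)-\alpha L+O(\ln L).$$
By Lemma 2.1(a), the probability that some point outside $A'$ reaches depth $h(n)-\delta L$ is at most
$$CL\sum_Q\zeta^{D_Q-(\alpha-2\delta)L}\le CL\,m^{1-2\zeta+2\delta}(\zeta/z)^{2zL}\sum_Qz^{D_Q}\le m^{2[z\ln(\zeta/z)+z-\zeta]+3\delta+o(1)}.$$
The expression in square brackets is negative, so a small $\delta$ suffices. ∎

*Proof of Theorem 3.1.* Let $F_s(t,k):=\mathbf P(H^{(s)}(t)\ge k)$. For $t\le m$ we have $F_m(t,k)=F_{2m}(t,k)$.

On $\mathcal G$, corresponding gaps of the true and working keys have equal depths, and their lengths have ratio $1+O(m^{-10})$. By (3.1) and monotonicity, passing from either kind of key to the other costs at most a factor $1+m^{-2}$ in time and $\mathbf P(\mathcal G^c)$ in probability. Rounding a time $t>m$ up to an integer costs a factor $1+1/m$. Lemma 3.6 thus gives, for all $t$ and $k$,
$$F_m(t,k)\le F_{2m}(te^{3/m},k)+C\exp(-cL^{1/3}),$$
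and the same inequality with $F_m$ and $F_{2m}$ interchanged.

Sum these bounds over the levels $m,2m,4m,\dots$, noting that $F_s(t,k)=\mathbf P(\tau_k\le t)$ once $s\ge t$. With new constants and $\varepsilon_m:=C\exp(-c(\ln m)^{1/3})$, we get
$$F_m(te^{-6/m},k)-\varepsilon_m\le\mathbf P(\tau_k\le t)\le F_m(te^{6/m},k)+\varepsilon_m\qquad\text{for all }t,k.\tag{3.5}$$

(a) We may assume that $y$ is large. Take $m=\lceil e^{y/10}\rceil$.

The height $H^{(m)}(2n)$ is at most $H_m$ plus the height of the tree formed by the Poisson keys alone. So (3.3), Lemma 2.1(a) and (3.5) give the bound on the upper tail.

For the lower tail we may assume $y\le h(n)$, so that $m\le n^{1/2}$. Some gap at time $m$ has length at least $1/(m+1)$. Hence $H^{(m)}(n/2)$ stochastically dominates $\widehat H(n/(4m))$. Also $h(n/(4m))\ge h(n)-y/2$. Now apply Lemma 2.1(b) and (3.5).

(b) Fix $m$. By (3.1), the hybrid reaches height $k>m$ at time
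$$\tau_k^{(m)}=m+\min_G\ \widehat\tau^{\,G}_{k-D(G)}\big/|G| ,$$
where the $\widehat\tau^{\,G}$ belong to independent replicas. Since $\mu_{k-D}-\mu_k\to-D/\alpha$, Lemma 2.1(c) shows that $\ln\tau_k^{(m)}-\mu_k$ converges in law to
$$\min_G\big[\xi_G-D(G)/\alpha-\ln|G|\big].\tag{3.6}$$
Here the $\xi_G$ are independent copies of the limit in Lemma 2.1(c), independent of the text.

By (3.5), the Lévy distance between the laws of $\ln\tau_k-\mu_k$ and $\ln\tau_k^{(m)}-\mu_k$ is at most $\varepsilon_m+6/m$, uniformly in $k$. The laws of $\ln\tau_k-\mu_k$ therefore form a Cauchy sequence in a complete metric space, and so they converge. Their limit is also the limit in law of (3.6) as $m\to\infty$. ∎

*Proof of Lemma 3.3.* Let $d_0:=\lceil L^{1/4}\rceil$, and let $t_0$ be the least power of $N$ exceeding $\exp(L^{1/3})$. Let $\mathcal G'$ be the event that $\mathcal G$ holds, that $H_{t_0}\le C\ln^2t_0$, and that
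$$|U_{i+d}-U_i|\ge1/(it_0)\qquad(i\le M,\ 1\le d<d_0).\tag{3.7}$$
It holds whp, by (2.2) and by Lemma 2.2 at scales $m$ and $t_0$.

Since $6\Delta/t_0<\rho_0^{d_0}$, an interval of length $6\Delta/t_0$ meets at most two intervals $I_w$ for each word length less than $d_0$.

*Step 1: short edges.* Identify nodes with their indices. Call an edge from parent $i>t_0$ to child $i+d\le M$ *short* if $d<d_0$. We claim that on $\mathcal G'$ every path from the root has $o(L)$ short edges.

The *type* of such an edge is the word $w=X_i\cdots X_{i+d-1}$ together with the sign of $U_i-f_w$. The keys on one path that arrive after $t_0$ lie in one gap at time $t_0$. So at most $4d_0$ types occur on the path.

Take two edges $(i,i+d)$ and $(i',i'+d)$ of the same type on the path, with $i<i'$. Suppose the sign is positive; the other case is symmetric. By (2.1), $i+d$ is a right child, so $f_w<U_i<U_{i'}$.

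Put $y_j:=f_w+p_w^{-j}(U_i-f_w)$, and choose $j\ge0$ with $y_j<U_{i'}\le y_{j+1}$. The points $y_0,\dots,y_j$ lie in $I_w$. Therefore
$$U_{i'}\le y_{j+1}=U_{i+(j+1)d}<U_{i'+d}.$$
No key older than a child lies strictly between that child and its parent. It follows that $i'\le i+(j+1)d$.

The keys $U_{i'}$ and $U_{i'+d}$ lie in one gap of $U_1,\dots,U_i$. So (2.1), Lemma 2.2(ii) and (3.7) give
$$\rho^{-jd}\le p_w^{-j}\le\frac{U_{i'+d}-U_{i'}}{U_{i+d}-U_i}\le2\Delta t_0 .$$
Thus $i'-i=O(\ln t_0)$. The path has $O(d_0\ln t_0)=o(L)$ short edges, as claimed.

Call an ancestor $i>t_0$ *long* if its parent has index at most $i-d_0$. On $\mathcal G'$, all but $o(L)$ ancestors of any point are long. The indices of the long ancestors of one point differ by at least $d_0$.

*Step 2: blocks and cells.* Let $Q=[x,x+1/M)$. Divide $(t_0,M]$ into *blocks* $(t,Nt]$, with $t$ a power of $N$. For such a block put
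$$J:=[x-2\Delta/t,\ x+2\Delta/t],\qquad J':=[x-2/(Nt),\ x+2/(Nt)]\supset Q.$$
A *hit* is an index $i$ in the block with $W_i\in J$. On $\mathcal G$, every ancestor in the block of a point of $Q$ is a hit.

Divide the block into *cells* of $N^2$ consecutive indices. The last $\ell$ indices of a cell form its *buffer*. Let $\sigma$ be the largest size of a set of hits in the cell whose mutual distances are at least $d_0$. The cell is *bad* if $\sigma\ge2$, if its buffer contains a hit, or if one of its keys lies in $J'$. Its *penalty* is $\pi:=\sigma\mathbf 1\{\text{bad}\}$.

If $i$ is a hit, the interval of the word formed by the $\min(g,\ell)$ symbols starting at $i$ meets $J$. Apply this with $g$ the distance to the next chosen hit, so that disjoint sets of symbols are used. We obtain
$$\mathbf P(\sigma\ge k)\le N^2|J|\Big[\sum_{g=d_0}^{N^2}\big(|J|+2\rho^{\min(g,\ell)}\big)\Big]^{k-1}\le N^2|J|\,N^{-2(k-1)}.$$
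For fixed $b\ge1$, it follows that
$$\mathbf Eb^{\pi}\le1+b(\ell|J|+N^2|J'|)+C|J|\le1+CN/t.$$

A block has at most $t/N$ cells, and there are $O(L^{4/5})$ blocks. Number all the cells consecutively. The penalties of the odd cells are independent, as are those of the even cells. By Cauchy–Schwarz, the total penalty $\Pi$ satisfies
$$\mathbf Eb^{\Pi}=m^{o(1)}\qquad\text{for every fixed }b\ge1.\tag{3.8}$$

*Step 3: leaders.* On each side of $x$, the *leader* of a cell is the key nearest to $x$ among its nonbuffer keys in $J\setminus J'$, if there is one. Different cells have independent leaders, and within a block they are identically distributed.

Consider the at most $2d_0$ words $w$ of length less than $d_0$ for which $I_w$ comes within $3\Delta/t_0$ of $x$. Call the block *irregular* if one of them satisfies
$$\frac1{Nt}\le|f_w-x|\le\frac{5\Delta}{(1-\rho)t}.\tag{3.9}$$
Each word makes at most two blocks irregular.

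Suppose that hits $i$ and $i+d$, with $0<d<d_0$, lie outside $J'$ on opposite sides of $x$. Let $w=X_i\cdots X_{i+d-1}$. By (2.1), the points $f_w,U_i,x,U_{i+d}$ occur in monotone order, and (3.9) holds. So in a regular block every cell with two leaders is bad. In regular blocks we discard the leaders of all cells having two.

Let $R_t$ be the depth of $x$ in the tree built from the remaining leaders of the block $(t,Nt]$. In a regular block these leaders are a binomial number of i.i.d. keys, with mean at most $4N\Delta$. Lemma 2.4(a) gives
$$\mathbf Eb^{R_t}\le C(N\Delta)^{2(b-1)}.$$
In an irregular block, Cauchy–Schwarz applied to the two sides gives $\mathbf Eb^{R_t}\le N^C$.

Let $R$ be the sum of the independent variables $R_t$ over the blocks meeting $(s,s']$. There are at most $\log_N(s'/s)+2$ such blocks, and at most $4d_0$ of them are irregular. Since $d_0\ln N=o(L)$ and $L^{4/5}\ln\Delta=o(L)$,
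$$\mathbf Eb^R\le(s'/s)^{2(b-1)}m^{o(1)}.\tag{3.10}$$

*Step 4: conclusion.* Take any point of $Q$. A bad cell contains at most $\pi$ of its long ancestors, and any other cell contains at most one. If a cell that is not bad contains one, then its leader on that side is counted in $R_t$. Otherwise an earlier and nearer leader, which lies outside $J'\supset Q$, would separate that ancestor from the point.

Thus on $\mathcal G'$ we have $\max_Q(D_{s'}-D_s)\le R+\Pi+o(L)$. Apply Hölder's inequality, using (3.10) with $b=z^q$ and (3.8) with $b=z^{q/(q-1)}$. Since the fixed number $q>1$ can be arbitrarily close to 1, the lemma follows. ∎

*Proof of Lemma 3.4.* Put $d_1:=\lfloor L/(10\ln r)\rfloor$ and $c_1:=\ln(1/\rho)/(10\ln r)\le1/10$. Then $r^{d_1}\le m^{1/10}$ and $\rho^{d_1}=O(m^{-c_1})$. Fix $0<\eta<c_1/8$ with $4/\ln(1/\eta)\le c_1/4$. We take $\varepsilon$ small in terms of $\eta$ and the source.

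*Step 1: large shifts.* By (3.2) with $z=\zeta$, whp $A$ is covered by $m^\varepsilon$ grid intervals. Then $|A|\le m^{\varepsilon-1}$. By (2.3), also $|A\cap T^{-d}A|\le3m^{-1-\varepsilon}$ whenever $\rho^d<m^{-3\varepsilon}$.

For the remaining $d$, decompose by prefixes:
$$|A\cap T^{-d}A|=\sum_{u\in\Sigma^d}p_u|A_u|,\qquad A_u:=\{y\in A:\phi_u(y)\in A\}.$$
Here $d\le\ell$ and $m^{-C_1\varepsilon}\le p_u\le\rho$, where $C_1:=3\ln\rho_0/\ln\rho$. By Markov's inequality, it suffices to find one event $\mathcal H$, holding whp, such that for all these $u$,
$$\mathbf E[\,|A_u|;\ \mathcal H\,]\le m^{-1-2\varepsilon}.\tag{3.11}$$

*Step 2: periodic points.* Call $y$ *special* if it is within $m^{-1+3\eta}$ of some $f_w$ with $w$ of length at most $d_1$. The special points are covered by $m^{1/5}$ deterministic grid intervals. By Lemma 3.3 with $z=\zeta$, the probability that $\mathcal G'$ holds and a given grid interval meets $A$ is at most $m^{-1+\varepsilon}$. So whp $A$ contains no special point.

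Let $t:=\lfloor m^{1-\eta}\rfloor$. Let $J_y$ be the interval centered at $y$ of radius $m^{-1+\eta+(C_1+1)\varepsilon}$, so that $|J_y|\le m^{-1+2\eta}$.

Suppose $y$ is not special. Then $J_y\subset(0,1)$, because $f_0=0$ and $f_{r-1}=1$. By (2.1), $J_y\cap T^{-j}J_y$ is empty for $1\le j\le d_1$. Hence (2.3) gives
$$\mathcal E_{2m}(J_y)\le m^{2\eta-c_1+o(1)}\le m^{-c_1/2}.\tag{3.12}$$

*Step 3: thinning.* Let $\mathcal H$ be the event that $\mathcal G$ holds, that $A$ has no special point, that
$$H_{t+2\ell}\le(\alpha-\alpha\eta+\varepsilon)L,\qquad \max_x(D_{t+2\ell}-D_t)\le\varepsilon L,\qquad \max_x(D_m-D_t)\le c_1L/4,$$
and that
$$\int_0^1\zeta^{D_t(y)}dy\le m^{(1-\eta)(\alpha-2)+\varepsilon}.\tag{3.13}$$
It holds whp by (3.2), (3.4), and (3.3) at scale $t$.

For nonspecial $y$, consider the working keys in $(t+2\ell,2m]\times J_y$. Mark those whose position in the text is immediately preceded by $u$. Let $R$ and $R'$ be the depths of $y$ in the trees of all these keys and of the marked ones.

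Suppose that $\mathcal H$ holds and $y\in A_u$, and write $x:=\phi_u(y)$. After excluding a set of $y$ of measure at most $m^{-8}$, we may assume that none of the first $2m$ keys is within $m^{-10}$ of $x$ or $y$. True and working keys then compare alike with both points. We claim that
$$D_t(y)\ge(\alpha-\varepsilon-c_1/4)L,\qquad R\ge(\alpha-2\varepsilon)L-D_t(y),\qquad R'\ge(\alpha\eta-2\varepsilon)L.\tag{3.14}$$

The first two bounds follow from $y\in A$ and the definition of $\mathcal H$. For the third, note that $x$ has at least $(\alpha\eta-2\varepsilon)L$ ancestors $i\in(t+2\ell,m]$. Each satisfies $|U_i-x|\le2\Delta/t$, which is negligible compared with the length of $\phi_u(J_y)$. So $W_{i+d}$ is a marked key in $J_y$. It is counted in $R'$, since an earlier marked key $W_j$ between it and $y$ would put $U_{j-d}$ between $U_i$ and $x$.

Now condition on $W_1,\dots,W_t$ satisfying (3.13). By Lemma 2.3 and (3.12), up to an error $Cm^{-c_1/2}$ the pair $(R,R')$ is as in Lemma 2.4(b), with $p=p_u$ and $\nu=4m^{\eta+(C_1+1)\varepsilon}$. For small $\varepsilon$ we have $(\alpha\eta-2\varepsilon)L\ge(\alpha-c_0)\ln\nu$. The conditional probability of (3.14) is therefore at most
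$$Cm^{-c_1/2}\,\mathbf 1\{D_t(y)\ge(\alpha-\varepsilon-c_1/4)L\}+C\zeta^{D_t(y)-(\alpha-2\varepsilon)L}\,\nu^{\alpha-2-c_0}.$$
Integrate over $y$, using (3.13) for both terms. This gives
$$\mathbf E[\,|A_u|;\ \mathcal H\,]\le m^{-8}+Cm^{-1-c_1/4+2\varepsilon}+Cm^{-1-c_0\eta+O(\varepsilon)}.$$
The constant in $O(\varepsilon)$ depends only on the source, so (3.11) holds for small $\varepsilon$. ∎

*Proof of Lemma 3.5.* We follow a nested sequence of replicas. Fix a small $\theta>0$. Then fix $\eta>0$, small compared with $\theta$, such that $j_*:=(1-\theta)/\eta$ is an integer. For $0\le j\le j_*$ put
$$s_j:=\lceil m^{\theta+j\eta}\rceil,\qquad g_j:=m^{-\theta\eta}/s_j.$$
Call $I_w$ *$j$-admissible* if $\rho_0^2g_j\le p_w\le g_j$ and $w$, of length $k+1$ say, has no period at most $k/2$.

Every interval of length at least $3g_j$ contains a $j$-admissible interval in its interior. To see this, take the shortest prefix $v$ of its midpoint with $p_v\le g_j$, and append one symbol. If the least period of $v$ is at most half its length, choose the symbol to break that period. By the Fine–Wilf theorem [9], every period of $v$ that is at most half its length is a multiple of the least one, so it is broken too.

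For a $j$-admissible interval $I$, (2.3) gives $\mathcal E_{s_{j+1}}(I)\le m^{\eta-c\theta+o(1)}$, with $c$ depending only on the source. We choose $\eta$ so that this is a negative power of $m$.

We now construct whp nested $j$-admissible intervals $J_j$. Each $J_j$ will be determined by $W_1,\dots,W_{s_j}$ and will contain no key of index at most $s_j+2\ell$. A deterministic $J_0$ fails with probability $O(m^{-\theta\eta})$.

Given $J_j$, Lemma 2.3 couples the keys in $(s_j+2\ell,s_{j+1}]\times J_j$ whp with a replica having a mean number $\nu\asymp m^{\eta-\theta\eta}$ of keys. Whp this replica has at most $2\nu$ keys and, by Lemma 2.1(b), height at least $\eta(\alpha-6\theta)L$.

Given the number of keys, the spacings of the replica are independent of its shape. So whp its leftmost deepest gap has length at least $m^{-\theta\eta/2}|J_j|/\nu\ge3g_{j+1}$. Choose $J_{j+1}$ inside that gap. The next $2\ell$ keys are uniform and independent of $J_j$, so whp they miss it. This completes the induction.

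At time $s_{j_*}=m$ we have an interval of length at least $m^{-1-\theta}$ that contains no key. Its depth is at least
$$(1-\theta)(\alpha-6\theta)L\ge(\alpha-11\theta)L.$$
If $n\le m^{1+2\theta}$, this is already at least $h(n)-20\theta L$. Otherwise, by Lemma 2.1(b), the Poisson replica in this interval whp has height at least $h(n)-(\alpha+6\theta)L$ at time $n$. Taking $\theta\le\delta/20$ proves the lemma. ∎

## 4. Key comparisons

The number of comparisons depends on average depths rather than extreme ones. For it, we only need to compare pairs of replicas.

**Theorem 4.1.** *For every source as in Section 2.1, there is a nonconstant random variable $Y$ such that*
$$K_n/n-2\ln n\to Y\quad\text{almost surely},\qquad \|K_n/n-2\ln n-Y\|_2\le n^{-1/2+o(1)}.$$
*In particular, $\operatorname{Var}K_n\sim n^2\operatorname{Var}Y$. The depth of the $n$th suffix satisfies*
$$\mathbf E(K_n-K_{n-1})=2\ln n+2+\mathbf EY+O(n^{-1/2+o(1)}).$$

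*Proof.* Let $\Lambda_n$ be the integral over $[0,1)$ of the depth function of $U_1,\dots,U_n$. We first show that, for $m\le n\le2m$,
$$\|\Lambda_n-\Lambda_m-2\ln(n/m)\|_2\le m^{-1/2+o(1)},\tag{4.1}$$
$$\Big\|K_n-K_m-\sum_{m<i\le n}\Lambda_{i-1}\Big\|_2\le m^{1/2+o(1)}.\tag{4.2}$$
All the quantities involved are $O(m^2)$, so $\mathcal G^c$ is negligible. On $\mathcal G$, passing to working keys leaves $K_n$ unchanged and changes $\Lambda_n$ by $O(m^{-19})$. We may therefore use working keys.

(a) Let $J_x:=[x-\Delta/m,x+\Delta/m]\cap[0,1)$. Let $\xi(x)$ be the number of ancestors of $x$ in $(m,n]\times J_x$, truncated at $\Delta$. It is determined by the keys in $J_x$. On $\mathcal G$ it equals $D_n(x)-D_m(x)$.

Let $\widehat\xi(x)$ be its analogue for Poisson keys, and put $a:=2\ln(n/m)$. For $\Delta/m\le x\le1-\Delta/m$, the mean before truncation is
$$\int_m^n\!\!\int_{J_x}e^{-t|v-x|}\,dv\,dt=a+O(e^{-\Delta}).$$
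By Lemma 2.1(a), truncation changes this by $O(1/m)$. Also $\widehat\xi(x)$ and $\widehat\xi(y)$ are independent when $|x-y|>2\Delta/m$. Expanding the square and using Lemma 2.3, we get
$$\mathbf E\Big(\int_0^1\xi(x)\,dx-a\Big)^2\le\frac{C\Delta^3}m+C\Delta^2\iint\mathcal E_{2m}(J_x\cup J_y)\,dx\,dy.$$
By Fubini's theorem and (2.2), both $\int|J_x\cap T^{-d}J_x|\,dx$ and $\iint|J_x\cap T^{-d}J_y|\,dx\,dy$ are $O(\Delta^2/m^2)$. This proves (4.1).

(b) For $m<i\le n$, put
$$\chi_i:=D_{i-\ell}(W_i)-\int_0^1D_{i-\ell}(x)\,dx.$$
This variable has conditional mean zero given $W_1,\dots,W_{i-\ell}$, and $\mathbf E\chi_i^2=O(L^4)$. Terms at distance at least $\ell$ are orthogonal, so $\|\sum_i\chi_i\|_2\le m^{1/2+o(1)}$.

The difference $D_{i-1}(W_i)-D_{i-\ell}(W_i)$ lies in $[0,\ell]$. On $\mathcal G$ it vanishes unless $|W_i-W_j|\le2\Delta/m$ for some $i-\ell<j<i$. By (2.2), this has probability at most $m^{-1+o(1)}$. Also $\int(D_{i-1}-D_{i-\ell})\le2\ell\Delta/m$ on $\mathcal G$. Hence
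$$\|K_i-K_{i-1}-\Lambda_{i-1}-\chi_i\|_2\le m^{-1/2+o(1)},\tag{4.3}$$
and (4.2) follows.

(c) Summing (4.1) over dyadic levels gives a random variable $Z$ with
$$\|\Lambda_n-2\ln n-Z\|_2\le n^{-1/2+o(1)}.$$
Summing (4.2) then gives the asserted $L^2$ bound, with $Y:=Z-2$. The formula for the mean depth follows from (4.3), since $\mathbf E\chi_i=0$.

By Chebyshev's inequality and the Borel–Cantelli lemma, both limits hold almost surely along $n=j^2$. Monotonicity of $\Lambda_n$ and $K_n$ extends them to all $n$.

(d) It remains to show that $Z$ is not constant. Regard $Z$ as a function of the text $X$, and let $0^jX$ be the text with $j$ zeros prepended. Its law is absolutely continuous with respect to that of $X$. Its keys are $p_0^jU_1,\dots,p_0U_1,U_1,U_2,\dots$, so every $x>U_1$ gains $j$ ancestors.

An old ancestor $i$ of $x$ can be lost only if the old gap of $x$ at time $i-1$ meets the set $P:=\{p_0^qU_1:q\ge1\}$. Let $g_k$ be the length of the largest gap of $U_1,\dots,U_{2^k}$. For $2^k<i\le2^{k+1}$, a loss requires $x$ to lie within $g_k$ of $P$. The set of such $x$ has measure $O(g_k\ln(e/g_k))$. So the total loss, integrated over $x$, is at most
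$$\Xi:=1+C\sum_{k\ge0}H_{2^{k+1}}\,g_k\ln(e/g_k).$$
This does not depend on $j$, and it is almost surely finite by Lemma 2.2 and the Borel–Cantelli lemma. Therefore
$$Z(0^jX)\ge Z(X)+j(1-U_1)-\Xi\to\infty\qquad\text{almost surely}.$$
By absolute continuity, $Z$ is not essentially bounded. In particular, $Y$ is not constant. ∎
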